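\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\B}{B}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cFS}{\mathcal{F}\mathcal{S}}
\newcommand{\qand}{\quad \textrm{and} \quad}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Bj\"orklund--Fish product set theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orklund and Fish proved that, in any countable group, the product of a Fourier--Stieltjes large set and a strongly non-paradoxical set is piecewise Bohr, with a bound on the syndeticity index. We give a short proof, with a slightly better bound. It rests on the pigeonhole principle, Bessel's inequality and a second moment estimate, and uses no ergodic theory, ultrafilters or Haar measure. We also show that the other main theorem stated in their paper, whose proof was known to be flawed, is false, and we derive a corrected form from the same pigeonhole lemma.
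\end{abstract}

\maketitle

\section{Introduction}

\subsection{General comments}

By a theorem of Jin \cite{Jin}, the sum of two sets of integers with positive upper Banach densities has bounded gaps on arbitrarily long intervals. Bj\"orklund and Fish \cite[Theorem 1.3]{BF} found a version which holds in every countable group: under weak largeness assumptions on $A$ and $B$, the product set $AB$ contains arbitrarily large pieces of a Bohr set, whose size is controlled by the densities of $A$ and $B$. Our main purpose is to prove this theorem by a direct Hilbert space argument.

Throughout, $G$ is a countable group. Results in \cite{BF} and \cite{Bj} are numbered as in the arXiv versions.

\subsection{Structured sets in countable groups}

A subset of $G$ is \emph{right thick} if it contains a right translate $Fx$ of each finite set $F \subset G$. We call $C \subset G$ \emph{right piecewise left syndetic} if $FC$ is right thick for some finite $F$.

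Let $\iota : G \to bG$ be the Bohr compactification, that is, the universal homomorphism from $G$ to a compact Hausdorff group. Its image is dense. A set is \emph{right piecewise Bohr} if it contains $\iota^{-1}(U) \cap T$, with $U \subset bG$ open and non-empty and $T$ right thick. The \emph{syndeticity index} $s_{bG}(U)$ is the least number of left translates of $U$ which cover $bG$.

\subsection{Large sets in countable groups}

We work with real-valued functions, on which $G$ acts by $(s \cdot \varphi)(g) = \varphi(s^{-1}g)$. A \emph{mean} is a positive unital linear functional $\lambda$ on $\ell^\infty(G)$, or equivalently a finitely additive probability measure on $G$. We write $\lambda(C)$ for $\lambda(\chi_C)$, and sometimes $\int \varphi(g) \, d\lambda(g)$ for $\lambda(\varphi)$. For a set $\cC$ of means, put
\[
d^*_{\cC}(C) := \sup_{\lambda \in \cC} \lambda(C),
\]
and call $C$ \emph{$\cC$-large} if this number is positive.

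Let $\B(G)$ consist of the functions $g \mapsto \langle \pi(g)v, w \rangle$, where $\pi$ is an orthogonal representation of $G$ on a real Hilbert space. These are exactly the real-valued members of the Fourier--Stieltjes algebra, and they form a unital algebra which is stable under translation. The means which are left invariant on $\B(G)$ are the \emph{Fourier--Stieltjes means}, and $\cFS$ is the set of all of them.

For $B \subset G$, let $\cL_B$ be the set of means which are left invariant on the closed unital algebra generated by the functions $\chi_{gB}$, $g \in G$. The set $B$ is \emph{strongly non-paradoxical} if it is $\cL_B$-large, and we write $d^*_{np}(B) := d^*_{\cL_B}(B)$. When $G$ is amenable, the set $\cL_G$ of left invariant means is contained in both $\cFS$ and $\cL_B$.

\subsection{Statements of main results}

The following is \cite[Theorem 1.3]{BF}, where the bound is $\lfloor 1/(\alpha\beta) \rfloor$.

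\begin{theorem}
\label{main}
Let $A \subset G$ be $\cFS$-large, let $B \subset G$ be strongly non-paradoxical, and put $\alpha = d^*_{\cFS}(A)$ and $\beta = d^*_{np}(B)$. Then
\[
AB \supset \iota^{-1}(U) \cap T
\]
for some right thick set $T \subset G$ and some open set $U \subset bG$ with
\[
s_{bG}(U) \leq n := 1 + \Big\lfloor \frac{(1-\alpha)(1-\beta)}{\alpha\beta} \Big\rfloor \leq \Big\lfloor \frac{1}{\alpha\beta} \Big\rfloor.
\]
In particular, in an amenable group the product of an $\cFS$-large set and an $\cL_G$-large set is right piecewise Bohr.
\end{theorem}

The last inequality holds because $\alpha\beta + (1-\alpha)(1-\beta) \leq 1$.

One more main theorem is stated in \cite{BF}. It concerns \emph{measured groups} $(G,\mu)$, where $\mu$ is a symmetric probability measure whose support generates $G$. A function $h$ is \emph{left harmonic} if $h(g) = \sum_s \mu(s) h(sg)$ for all $g$. Let $\cL_\mu$ be the set of means $\lambda$ such that
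\begin{equation}
\label{stationary}
\lambda(C) = \sum_{s \in G} \mu(s) \lambda(sC) \quad \textrm{for all $C \subset G$},
\end{equation}
and let $\cF_\mu$ be the set of $\lambda \in \cL_\mu$ with $\lambda(h) = h(e)$ for all bounded left harmonic $h$.

According to \cite[Theorem 1.1]{BF}, the product of an $\cF_\mu$-large set and an $\cL_\mu$-large set is right piecewise left syndetic. Bj\"orklund later reported errors in the proof \cite[Remark 1.6]{Bj}. He left open whether the conclusion holds for sets of positive spherical density in free groups \cite[Section 1.2]{Bj}. The next result refutes the statement and answers his question in the negative.

\begin{theorem}
\label{counter}
Let $G$ be the free group on $a,b$, let $S_k$ be the set of reduced words of length $k$, and let $\mu$ be uniform on $S_1$. There is an $\cF_\mu$-large set $A \subset G$, with $|A \cap S_k| \geq |S_k|/72$ for all $k \geq 1$, such that $AA$ is not right piecewise left syndetic.
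\end{theorem}

The statement becomes true if the finite set is placed between the two factors. Its consequence for difference sets \cite[Corollary 1.2]{BF} also survives.

\begin{theorem}
\label{repair}
Let $(G,\mu)$ be a measured group and let $B \subset G$ be $\cL_\mu$-large.
\begin{enumerate}[(i)]
\item If $A \subset G$ is $\cF_\mu$-large, then $AFB$ is right thick for some finite $F \subset G$.
\item The set $BB^{-1}$ is right piecewise left syndetic.
\end{enumerate}
\end{theorem}

This correction is due to Bj\"orklund \cite[Theorems 1.5 and 1.9]{Bj}. Using stationary actions, he proves (ii) and a quantitative form of (i) for $A^{-1}FB$, with $\cF_\mu$ defined by right harmonic functions. We keep the definitions of \cite{BF} and give an elementary proof.

\subsection{Connection to earlier results}

Bergelson, Furstenberg and Weiss \cite{BFW} showed that the sumsets in Jin's theorem are piecewise Bohr. Beiglb\"ock, Bergelson and Fish \cite{BBF} extended this to countable amenable groups, and Griesmer \cite{Gr} allowed one of the sets to be sparse. The bound $1/(\alpha\beta)$ for piecewise syndeticity is due to Di Nasso \cite{DN} for the integers, and to Di Nasso and Lupini \cite{DL} for amenable groups.

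For two $\cL_G$-large sets there are short proofs, by Beiglb\"ock \cite{Bei} and in \cite{DN,DL}. They find translates of the finite pieces of a large difference set inside $AB$. The Bohr structure is then supplied by F\o lner's theorem on difference sets (for a recent proof of which see \cite{Co}). This route does not reach Theorem \ref{main}, since an $\cFS$-large set of integers, such as $\{\lfloor k^{5/2} \rfloor : k \geq 1\}$ (see \cite{Gr}), can have a difference set of density zero.

The only earlier proof of the full theorem that we know of is the original one. It passes to an ergodic action and its Kronecker--Mackey factor, and returns to $G$ through stationary measures on the Stone--\v{C}ech compactification, almost automorphic points and Jordan measurable sets. We avoid all of these steps by treating one finite window at a time.

Several of our ingredients have precedents. The use of a matrix coefficient which vanishes on $A$ comes from \cite[Section 6]{BF}. Lemma \ref{pigeonhole} is a finite relative of the averaging over shifts in \cite{BBF,Bei,DN}; the difference is that we select a whole cell of shifts, and averaging over the cell produces a matrix coefficient. Lemma \ref{hilbert} is a form of the classical compactness behind the decomposition of positive definite functions \cite{Go}. Proposition \ref{covering} uses Maurey's sampling argument \cite{Pi}; compare \cite{CS}. Gluing finite pieces along a subsequence is familiar from \cite{BFW,BBF,Gr}.

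\subsection{An outline of Theorem \ref{main}}
\label{outline}

Let $A$, $B$, $\alpha$, $\beta$ and $n$ be as in the theorem. The sets $\cFS$ and $\cL_B$ are weak*-compact, so we can fix $\eta \in \cFS$ and $\lambda \in \cL_B$ with $\eta(A) = \alpha$ and $\lambda(B) = \beta$. Consider the translation invariant family
\[
\Phi := \big\{ \varphi \in \B(G) \, : \, 0 \leq \varphi \leq 1, \ \eta(\varphi) = \beta \big\},
\]
and the convolutions
\[
u_\varphi(t) := \int \chi_A(g) \, \varphi(t^{-1}g) \, d\eta(g), \qquad \varphi \in \Phi, \ t \in G.
\]
We need three facts about these functions.

\subsubsection{Local inclusion}

On a suitable translate of any finite set, the positivity of one convolution forces membership in $AB$.

\begin{proposition}
\label{local}
For every finite $F \subset G$ there are $x \in G$ and $\varphi \in \Phi$ such that $u_\varphi$ vanishes on $Fx \setminus AB$.
\end{proposition}

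\subsubsection{Compactness}

The function $\varphi$ depends on $F$. The second fact makes this harmless.

\begin{proposition}
\label{compact}
The family $\{u_\varphi : \varphi \in \Phi\}$ is totally bounded in the supremum norm, and each of its members has the form $u \circ \iota$ with $u \in C(bG)$.
\end{proposition}

\subsubsection{Covering by few translates}

The third fact controls the syndeticity index.

\begin{proposition}
\label{covering}
There are $s_1,\ldots,s_n \in G$ and $\delta > 0$ such that
\[
\frac{1}{n} \sum_{i=1}^n u_\varphi(s_i^{-1}t) \geq \delta \quad \textrm{for all $\varphi \in \Phi$ and $t \in G$}.
\]
\end{proposition}

\subsubsection{Proof of Theorem \ref{main}}

Take $s_i$ and $\delta$ from Proposition \ref{covering}. Let $F_1 \subset F_2 \subset \cdots$ be finite sets with union $G$, and let $x_j$ and $\varphi_j$ be given by Proposition \ref{local} for $F_j$. By Proposition \ref{compact}, after passing to a subsequence and relabelling, there is $u \in C(bG)$ with
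\[
u_{\varphi_1} = u \circ \iota \qand \|u_{\varphi_j} - u_{\varphi_1}\|_\infty < \delta/2 \quad \textrm{for all $j$}.
\]
Put
\[
U := \{ k \in bG : u(k) > \delta/2 \} \qand T := \bigcup_j F_j x_j.
\]
Then $U$ is open and $T$ is right thick. If $t \in F_jx_j$ and $\iota(t) \in U$, then $u_{\varphi_j}(t) > 0$, so $t \in AB$. Finally, $\frac1n \sum_i u(\iota(s_i)^{-1}k) \geq \delta$ for all $k \in \iota(G)$, and by density for all $k \in bG$. Hence the $n$ sets $\iota(s_i)U$ cover $bG$. \qed

\begin{remark}
The set $\{s_1,\ldots,s_n\}AB$ contains the right thick set $\bigcap_i s_iT$, so $AB$ is right piecewise left syndetic. In particular, \cite[Theorem 1.1]{BF} is true as stated whenever $\cL_\mu = \cL_G$.
\end{remark}

\subsection{Organization of the paper}

Section \ref{sec:prelim} lists the textbook facts that we use. The three propositions are proved in Sections \ref{sec:local} and \ref{sec:hilbert}, and this completes the proof of Theorem \ref{main}. Sections \ref{sec:counter} and \ref{sec:repair} deal with measured groups.

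\section{Preliminaries and basic notions}
\label{sec:prelim}

For a mean $\nu$, let $L^2(\nu)$ be the real Hilbert space obtained from $\ell^\infty(G)$ and the form $\langle \varphi, \psi \rangle = \nu(\varphi\psi)$ by dividing out the null vectors and completing. If $0 \leq \varphi \leq 1$ and $\nu(\varphi) = c$, then $\varphi^2 \leq \varphi$ gives
\begin{equation}
\label{variance}
\|\varphi - c\|^2 \leq c(1-c).
\end{equation}

Besides the Arzel\`a--Ascoli theorem, we use two standard facts.
\begin{enumerate}[(a)]
\item Let $S$ be a linear map between Hilbert spaces such that $\sum_i \|Se_i\|^2$ is bounded uniformly over all finite orthonormal families $(e_i)$. Then $S$ is Hilbert--Schmidt, and hence compact.
\item If the left translates of a bounded function on $G$ form a totally bounded set in the supremum norm, then the function equals $u \circ \iota$ for some $u \in C(bG)$; see \cite[\S 16.2]{Dix}.
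\end{enumerate}

\section{Proof of Proposition \ref{local}}
\label{sec:local}

The following lemma requires no invariance of the means.

\begin{lemma}
\label{pigeonhole}
Let $A, B \subset G$, and let $\eta$ and $\lambda$ be means with
\[
\beta := \int \lambda(gB) \, d\eta(g) > 0.
\]
For every finite $F \subset G$ there are $x \in G$, $E \subset G$ and $c > 0$ such that the function $\varphi(g) := c \, \lambda(gB \cap E)$ satisfies $0 \leq \varphi \leq 1$ and $\eta(\varphi) = \beta$, and vanishes on $t^{-1}A$ for every $t \in F$ with $tx \notin AB$.
\end{lemma}

\begin{proof}
Sort the points $x \in G$ into finitely many cells according to the set $\{t \in F : tx \in AB\}$. For a cell $E$, put
\[
\gamma(E) := \int \lambda(gB \cap E) \, d\eta(g).
\]
The numbers $\gamma(E)$ add up to $\beta$, the numbers $\lambda(E)$ add up to $1$, and $\gamma(E) = 0$ if $\lambda(E) = 0$. So some cell has $\gamma(E) \geq \beta\lambda(E) > 0$. Take this cell, any $x \in E$, and $c := \beta/\gamma(E) \leq 1/\lambda(E)$. Then $0 \leq \varphi \leq 1$ and $\eta(\varphi) = \beta$.

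If $t \in F$ and $tx \notin AB$, then $tE$ is disjoint from $AB$, by the definition of the cells. Thus $gB \cap E$ is empty for all $g \in t^{-1}A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Since $\lambda \in \cL_B$, we have $\lambda(gB) = \beta$ for all $g$, so the lemma provides $x$, $E$, $c$ and $\varphi$. Let $V$ be the closed span of the vectors $\chi_{gB}$ in $L^2(\lambda)$, and let $P$ be the orthogonal projection onto $V$. As
\[
\lambda(sgB \cap shB) = \lambda(gB \cap hB) \quad \textrm{for all $s,g,h \in G$},
\]
the rule $\pi(s)\chi_{gB} = \chi_{sgB}$ defines an orthogonal representation on $V$. Now $\varphi(g) = \langle \pi(g)\chi_B, cP\chi_E \rangle$, so $\varphi \in \Phi$.

By the lemma, $u_\varphi(t) = 0$ whenever $t \in F$ and $tx \notin AB$. The translate $\psi := x^{-1} \cdot \varphi \in \Phi$ satisfies $u_\psi(tx) = u_\varphi(t)$, so $u_\psi$ vanishes on $Fx \setminus AB$.
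\end{proof}

\section{Proofs of Propositions \ref{compact} and \ref{covering}}
\label{sec:hilbert}

\subsection{Matrix coefficients as vectors}

Let $\cH$ be the closure of the image of $\B(G)$ in $L^2(\eta)$. Since $\B(G)$ is an algebra on which $\eta$ is left invariant, translation extends to an orthogonal representation of $G$ on $\cH$, which fixes the vector $1$.

\begin{lemma}
\label{hilbert}
Every $f \in \cH$ has a totally bounded orbit, and
\[
\int \langle s \cdot f, r \rangle \, d\eta(s) = \langle f, 1 \rangle \langle 1, r \rangle \quad \textrm{for all $r \in \cH$}.
\]
\end{lemma}

\begin{proof}
The action is isometric, so both claims pass to norm limits in $f$. We may therefore assume that $f(g) = \langle \pi(g)v, w \rangle$, for an orthogonal representation $\pi$ on a Hilbert space $\cK$. Define
\[
S : \cK \to \cH, \qquad (Sy)(g) := \langle \pi(g)v, y \rangle,
\]
so that $s \cdot f = S\pi(s)w$. For every finite orthonormal family $(e_i)$ in $\cK$, Bessel's inequality gives
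\[
\sum_i \|Se_i\|^2 = \int \sum_i \langle \pi(g)v, e_i \rangle^2 \, d\eta(g) \leq \|v\|^2.
\]
By (a), $S$ is compact. The orbit of $f$ is the image under $S$ of a bounded set, so it is totally bounded.

Next define $\bar w \in \cK$ by $\langle \bar w, y \rangle = \int \langle \pi(s)w, y \rangle \, d\eta(s)$ for $y \in \cK$. This vector is fixed by $\pi$, because $\eta$ is left invariant on $\B(G)$. Hence $S\bar w$ is a constant $c$, and
\[
\int \langle s \cdot f, r \rangle \, d\eta(s) = \int \langle \pi(s)w, S^*r \rangle \, d\eta(s) = \langle S\bar w, r \rangle = c \, \langle 1, r \rangle.
\]
Taking $r = 1$ shows that $c = \langle f, 1 \rangle$.
\end{proof}

From now on, $f$ is the orthogonal projection of $\chi_A \in L^2(\eta)$ onto $\cH$. Then $u_\varphi(t) = \langle f, t \cdot \varphi \rangle$, and so
\begin{equation}
\label{coefficient}
u_\varphi(s^{-1}t) = \langle s \cdot f, t \cdot \varphi \rangle \quad \textrm{for all $\varphi \in \Phi$ and $s,t \in G$}.
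\end{equation}

\subsection{Proof of Proposition \ref{compact}}

By Lemma \ref{hilbert}, the orbit closure of $f$ is a compact metric space. On this space the functions $\langle \, \cdot \, , \varphi \rangle$, $\varphi \in \Phi$, are $1$-Lipschitz and bounded by $1$, so they form a totally bounded family by the Arzel\`a--Ascoli theorem. Since $u_\varphi(t) = \langle t^{-1} \cdot f, \varphi \rangle$, the first claim follows. By \eqref{coefficient},
\[
\|s \cdot u_\varphi - s' \cdot u_\varphi\|_\infty \leq \|s \cdot f - s' \cdot f\|.
\]
Thus the translates of $u_\varphi$ form a totally bounded set, and (b) gives the second claim. \qed

\subsection{Proof of Proposition \ref{covering}}

The vector $f_o := f - \alpha$ is the projection of $\chi_A - \alpha$. Hence $\langle f_o, 1 \rangle = 0$, and $\|f_o\|^2 \leq \alpha(1-\alpha)$ by \eqref{variance}. Lemma \ref{hilbert} gives
\[
\int \|y + s \cdot f_o\|^2 \, d\eta(s) = \|y\|^2 + \|f_o\|^2 \quad \textrm{for all $y \in \cH$}.
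\]
Put $r := \frac1n \sum_{i=1}^n s_i \cdot f_o$. Averaging $\|r\|^2$ with respect to $\eta$ in $s_n$, then in $s_{n-1}$, and so on, we obtain $\|f_o\|^2/n$. Our choice of $n$ ensures that
\[
\frac{\alpha(1-\alpha)}{n} \cdot \beta(1-\beta) < (\alpha\beta)^2.
\]
Consequently there are $s_1,\ldots,s_n \in G$ for which
\[
\delta := \alpha\beta - \|r\| \sqrt{\beta(1-\beta)} > 0.
\]
Let $\varphi \in \Phi$ and $t \in G$. By \eqref{coefficient}, and since $\langle r, 1 \rangle = 0$,
\[
\frac1n \sum_{i=1}^n u_\varphi(s_i^{-1}t) = \langle \alpha + r, t \cdot \varphi \rangle = \alpha\beta + \langle r, t \cdot \varphi - \beta \rangle.
\]
This is at least $\delta$, by the Cauchy--Schwarz inequality and \eqref{variance}. \qed

\section{Proof of Theorem \ref{counter}}
\label{sec:counter}

Let $A$ be the set of reduced words which begin and end with $a$, and in which no block of consecutive letters $b$ is longer than the part of the word preceding it. This set is modelled on a nowhere dense boundary set of positive measure, a device used for difference sets in \cite[Section 3.6]{BF}.

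When two words in $A$ are multiplied, nothing cancels, and each block of letters $b$ lies inside one of the factors. Hence $AA \subset A$, and it suffices to show that $A$ is large but not right piecewise left syndetic.

\subsection{Largeness}

Choose $w_1 \cdots w_k$ uniformly among the reduced words of length $k$ with $w_1 = a$. Given the earlier letters, each later letter is uniform among three possibilities. In particular, each letter equals $a^{-1}$ with probability at most $1/3$, so $w_k = a$ with probability at least $\frac23 \cdot \frac13 = \frac29$.

The condition on blocks fails only if $w_{j+1} = \cdots = w_{2j+1} = b$ for some $j \geq 1$, and this has probability at most $\sum_{j \geq 1} 3^{-j-1} = \frac16$. Therefore
\[
\frac{|A \cap S_k|}{|S_k|} \geq \frac14 \Big( \frac29 - \frac16 \Big) = \frac{1}{72}.
\]
For $m \geq 1$, the measure $\mu^{*m}$ is constant on each $S_k$ and gives mass at most $1/4$ to $e$, so $\mu^{*m}(A) \geq 1/96$. Every weak*-cluster point of the averages $\frac1N \sum_{m=1}^N \mu^{*m}$ satisfies \eqref{stationary} and evaluates bounded left harmonic functions at $e$. Thus $A$ is $\cF_\mu$-large, and so also $\cL_\mu$-large.

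\subsection{Failure of piecewise syndeticity}

Let $F$ be a set of words of length at most $L$, and let $x \in G$. At least one of the words $b^{2L+1}ax$ and $b^{2L+1}a^{-1}x$ is reduced as written; call it $w$. For $s \in F$, the reduced form of $s^{-1}w$ begins with a word of length at most $L$, followed by at least $L+1$ letters $b$. So $s^{-1}w \notin A$. It follows that $FA$ contains no right translate of $\{b^{2L+1}a, b^{2L+1}a^{-1}\}$, and is not right thick. \qed

\section{Proof of Theorem \ref{repair}}
\label{sec:repair}

By \eqref{stationary}, the function $g \mapsto \lambda(gC)$ is left harmonic for all $\lambda \in \cL_\mu$ and $C \subset G$. As in \cite[Section 5]{BF}, we combine this with a minimum principle. Fix finite sets $F_1 \subset F_2 \subset \cdots$ with union $G$.

\subsection{Two criteria for right thickness}

\begin{lemma}
\label{harnack}
If $h$ is bounded and left harmonic and $c > \inf h$, then $\{h < c\}$ is right thick.
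\end{lemma}

\begin{proof}
We may assume that $\inf h = 0$. For each $s \in G$, choose $m \geq 1$ with $p_s := \mu^{*m}(s) > 0$. Then $h(x) \geq p_s h(sx)$ for all $x$. Given a non-empty finite set $F$, take $x$ with $h(x) < c \min_{s \in F} p_s$. Then $h < c$ on $Fx$.
\end{proof}

The second criterion is stated as \cite[Proposition 1.9]{BF}.

\begin{lemma}
\label{sum}
If $\eta \in \cF_\mu$, $\lambda \in \cL_\mu$ and $\eta(A) + \lambda(B) > 1$, then $AB$ is right thick.
\end{lemma}

\begin{proof}
Since $\eta \in \cF_\mu$, we have $\int \lambda(gB) \, d\eta(g) = \lambda(B) > 0$. Let $x_j$ and $\varphi_j$ be given by Lemma \ref{pigeonhole} for $F_j$, and put
\[
D_j := \{ t \in F_j : tx_j \notin AB \} \qand h_j(g) := \eta(gD_j^{-1}A).
\]
Each $h_j$ is left harmonic, and $h_j \geq \eta(A)$ on $D_j$. As $\varphi_j$ vanishes on $D_j^{-1}A$, we also have $h_j(e) \leq \eta(1 - \varphi_j) = 1 - \lambda(B)$.

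Pass to a subsequence along which $h_j$ converges pointwise to a function $h$. It is left harmonic by dominated convergence, and $h(e) < \eta(A)$. By Lemma \ref{harnack}, the set $\{h < \eta(A)\}$ is right thick. Any finite subset $K$ of it lies in $F_j \setminus D_j$ for large $j$, and then $Kx_j \subset AB$. Hence $AB$ is right thick.
\end{proof}

\subsection{Proof of Theorem \ref{repair}}

Choose $\lambda_o \in \cL_\mu$ with $\lambda_o(B) > 0$, and set
\[
\kappa(C) := \sup_F \lambda_o(C \cap FB), \qquad C \subset G,
\]
where $F$ runs over the finite subsets of $G$. The supremum is the limit along any increasing exhaustion of $G$, so $\kappa$ is finitely additive. Letting $j \to \infty$ in
\[
\lambda_o(C \cap F_jB) = \sum_{s \in G} \mu(s) \, \lambda_o(sC \cap sF_jB)
\]
shows that $\kappa$ satisfies \eqref{stationary}. Moreover, $\kappa(FB) = \lambda_o(FB)$ for finite $F$. Hence $\lambda := \kappa/\kappa(G)$ belongs to $\cL_\mu$, and
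\[
\lambda(B) > 0 \qand \sup_F \lambda(FB) = 1.
\]

For (i), choose $\eta \in \cF_\mu$ with $\eta(A) > 0$ and a finite set $F$ with $\lambda(FB) > 1 - \eta(A)$. Then apply Lemma \ref{sum} to $A$ and $FB$.

For (ii), choose a finite set $F$ with $\lambda(FB) > 1 - \lambda(B)/2$. By Lemma \ref{harnack}, applied to $g \mapsto -\lambda(gB)$, the elements $g$ with $\lambda(gB) > \lambda(B)/2$ form a right thick set. For each of them $gB$ meets $FB$, that is, $g \in FBB^{-1}$. \qed

\end{document}
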